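# Necessary and sufficient conditions for separability of n-qubits systems with sparse Hilbert-Schmidt (HS) decompositions

Claude

*Autonomous unpublished manuscript*

ABSTRACT

An n-qubits state with only n-body correlations is fully separable if the absolute values of its $3^n$ HS parameters sum to at most 1. This $l_1$ condition is not necessary in general. We replace it by a necessary and sufficient condition for almost every choice of up to $3^{(1-\varepsilon)n}$ nonzero parameters, whatever their values and signs. The new condition is a sum over clusters of bounded size, and for $\varepsilon>1/3$ it has a closed form. We also show that the $l_1$ condition itself is necessary and sufficient on suitable sets of $3^n/n^{2+\varepsilon}$ parameters, and on no set of $3^{n+1}/(2n)$ parameters. The known orthogonality method for proving such exactness cannot pass $3^{n/2}$ parameters. For odd n, the entanglement found here is invisible to partial transposition.

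PACS: 03.67.Mn; 03.65.Ud.

## 1. Introduction

Deciding whether a state of many qubits is entangled is a basic task in quantum information. For two qubits, partial transposition (PT) settles the question [1,2]. For larger systems, the sufficient conditions and the necessary conditions that can actually be evaluated are usually far apart. In this work we close the gap for large families of states described by their HS parameters.

A state of n qubits is called *fully separable* if

$$\rho=\sum_j p_j\,\rho_1^{(j)}\otimes\cdots\otimes\rho_n^{(j)},\qquad p_j\ge0,\quad \sum_jp_j=1, \tag{1}$$

with one-qubit states $\rho_i^{(j)}$. We treat states with maximally disordered subsystems (MDS),

$$2^n\rho_G=I+\sum_{\alpha\in\Omega}G_\alpha\,\sigma_{\alpha_1}\otimes\cdots\otimes\sigma_{\alpha_n},\qquad \Omega=\{1,2,3\}^n. \tag{2}$$

Ben-Aryeh [3] showed for two and three qubits, and indicated for larger n, that $\rho_G$ is fully separable if

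$$\|G\|_1=\sum_\alpha|G_\alpha|\le1 . \tag{3}$$

A condition of this kind appears also in [4]. It was improved by singular value decompositions and by $l_2$ norms of triads [5,6], and related criteria are proposed in [7-9]. Conditions on $\|G\|_2$ follow from the separable balls of [10,11]. For $M$ parameters of equal size, no such ball can certify more than $\|G\|_1\le2\sqrt{M/3^n}$ [12].

The exact condition is $\|G\|_*\le1$, where $\|\cdot\|_*$ is the real tensor nuclear norm [12]. This norm is hard to compute in general [13]. The recent algorithm of [14] works at a fixed additive HS distance, whereas every separable state (2) lies within $2^{-n/2}$ of the maximally mixed state.

The closest exact results known to us are the following. Derksen [15] showed that the nuclear norm is the $l_1$ norm for "2-orthogonal" families of terms. Such a family has at most $3^{n/2}$ members (Section 2). Hildebrand [12] used a quaternionic set of about $3^n/4$ terms, which gives equality for special signs. Additivity for two tensors in suitably orthogonal subspaces is studied in [16].

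To state our results, let $S\subset\Omega$ contain each string independently with probability $\delta$, and put $M=\delta3^n$. "With high probability" means with probability tending to 1 as $n\to\infty$, for fixed $\varepsilon$. Only $S$ is random. The parameters are arbitrary and may be chosen with knowledge of $S$. Distance means Hamming distance, and $G_A$ denotes $G$ with its entries outside $A$ set to zero.

**Theorem 1.** *Fix $0<\varepsilon<1$, $L=\lfloor1/\varepsilon\rfloor$ and $r=3^{L+2}L$. Join two strings of $S$ if their distance is at most $r$, and call the connected components clusters. Let $M\le3^{(1-\varepsilon)n}$. With high probability each cluster has at most $L$ strings, and every $G$ supported on $S$ satisfies $\|G\|_*=\sum_C\|G_C\|_*$, summed over the clusters. Hence $\rho_G$ is fully separable if and only if*

$$\sum_{C}\|G_C\|_*\le1. \tag{4}$$

**Theorem 2.** *Fix $0<\varepsilon\le1$ and let $M\le3^n/n^{2+\varepsilon}$. With high probability there is $S'\subset S$, with $|S\setminus S'|\le n^{-\varepsilon/2}M$, such that every $G$ supported on $S$ satisfies*

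$$\|G_{S'}\|_1\le\|G\|_*\le\|G\|_1 . \tag{5}$$

Call a set of strings *exact* if $\|G\|_*=\|G\|_1$ for all $G$ supported on it. On an exact set, (3) is necessary and sufficient.

**Theorem 3.** *For every $\varepsilon>0$ and all large n, the largest exact set has at least $3^n/n^{2+\varepsilon}$ and fewer than $3^{n+1}/(2n)$ strings.*

The proofs construct entanglement witnesses with prescribed HS parameters. We borrow random selection of coordinates from Banach space theory [17], the separation of large and small components from Kahn and Szemerédi [18], and dual certificates from compressed sensing [19].

## 2. Separability of n-qubits MDS states related to HS parameters and witnesses

A *product vector* is $x=x_1\otimes\cdots\otimes x_n$, with unit vectors $x_i$ in $\mathbb R^3$ or in $\mathbb C^3$. Its components are $x_\alpha=\prod_ix_{i,\alpha_i}$. For a real tensor $T$ we write $T(x)=\langle T,x\rangle=\sum_\alpha T_\alpha x_\alpha$, and $\|T\|_\sigma$ for the maximum of $|T(x)|$ over real product vectors. The nuclear norm is

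$$\|G\|_*=\min\Big\{\sum_k|\lambda_k| : G=\sum_k\lambda_kx^{(k)}\Big\}=\max\{\langle G,T\rangle:\|T\|_\sigma\le1\}, \tag{6}$$

with real product vectors $x^{(k)}$.

We recall why $\rho_G$ is fully separable exactly when $\|G\|_*\le1$. A decomposition (1) into pure states writes $G$ as a convex combination of product vectors. Conversely, $I+\bigotimes_i(x_i\cdot\vec\sigma)$ is the average of $\bigotimes_i(I\pm x_i\cdot\vec\sigma)$ over the patterns with an even number of minus signs, and any remaining weight is given to $I$.

By the triangle inequality, (4) is a sufficient condition for every $S$, and it holds whenever (3) does. The task is to prove necessity, by finding a *witness* $T$ in (6).

Two-orthogonality of $S$ means that $\sum_{\alpha\in S}|x_\alpha|\le1$ for all product vectors, so that $T=\operatorname{sign}G$ is a witness. Taking $x_i=(1,1,1)/\sqrt3$ gives $|S|\le3^{n/2}$. Our witnesses pass this limit by having small nonzero entries outside $S$.

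A *subcube* $Q\subset\Omega$ is obtained by fixing letters $q_i$ at some positions. Its dimension is the number of the other, free, positions. Put

$$\varphi_Q(x)=\prod_{i\ \rm fixed}|x_{i,q_i}| .$$

Replacing $x_i$ by the basis vector $e_{q_i}$ at the fixed positions shows that, for real $x$,

$$|T_Q(x)|\le\varphi_Q(x)\,\|T\|_\sigma . \tag{7}$$

Thus a tensor supported on $Q$ has an optimal witness supported on $Q$, and the fixed positions can be dropped when computing its norm.

A witness must be controlled with no loss near the points where it equals 1. The following lemma does this.

**Lemma 1.** *Let $d\ge3$ and $b\ge1$ satisfy*

$$240\,b\,\big(e/(40d)\big)^{d/2}\le1. \tag{8}$$

*Suppose that $\|T_Q\|_\sigma\le1$, that $T$ vanishes on all strings at distance $1,\dots,d-1$ from $Q$, and that $|T(x)|\le b$ for all complex product vectors. Then $|T(x)|\le1$ for every real product vector with $\varphi_Q(x)\ge0.99$.*

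*Proof.* At the fixed positions write $x_i=x_{i,q_i}(e_{q_i}+\tau_i)$ with $\tau_i\perp e_{q_i}$. Put $y=\varphi_Q(x)^{-2}-1$. Then $\sum_i|\tau_i|^2\le y\le1/40$. The case $y=0$ is trivial.

Let $f(z)$ be the value of $T$ when $x_i$ is replaced by $e_{q_i}+z\tau_i$ at each fixed position. The coefficient of $z^k$ involves only strings at distance $k$ from $Q$. Hence $f-f(0)$ vanishes to order $d$ at 0. Also $|f(0)|\le1$ and $|f(z)|\le be^{|z|^2y/2}$. The Schwarz lemma on the disc $|z|^2\le d/y$, followed by (8), gives

$$|f(1)-f(0)|\le2b\,(ey/d)^{d/2}\le y/3 .$$

Therefore $|T(x)|=\varphi_Q(x)|f(1)|\le(1+y/3)/\sqrt{1+y}\le1$. ∎

## 3. Witnesses with prescribed HS parameters on a random set of strings

Let $\mathcal A\subset\mathbb R^\Omega$ be compact, with $\mathcal A=-\mathcal A$. Let $\xi_\alpha$ be the indicator of $\alpha\in S$, and define

$$Z(S)=\max_{D\in\operatorname{conv}\mathcal A}\big(\|D_S\|_1-\delta\|D\|_1\big)=\max_{D\in\operatorname{conv}\mathcal A}\sum_\alpha(\xi_\alpha-\delta)|D_\alpha|\ \ge0 .$$

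Let $\chi_\alpha$ be independent random signs. The contraction principle [20,21] states that $\mathbb E\max_{u\in U}\sum_\alpha\chi_\alpha|u_\alpha|\le\mathbb E\max_{u\in U}\sum_\alpha\chi_\alpha u_\alpha$ for every compact $U$. Symmetrization, followed by this principle for fixed $\xi$, gives

$$\mathbb EZ\le2\,\mathbb E\max_{D\in\operatorname{conv}\mathcal A}\sum_\alpha\chi_\alpha\xi_\alpha|D_\alpha|\le2\,\mathbb E\max_{a\in\mathcal A}\sum_\alpha\chi_\alpha\xi_\alpha a_\alpha . \tag{9}$$

The last step also uses that a linear function has the same maximum on $\mathcal A$ and on its convex hull.

As a first application, take for $\mathcal A$ the real product vectors. Restricting each $x_i$ to a net of mesh $1/(2n)$, with at most $(4n+1)^3$ points, loses at most a factor 2 in the last maximum. Each sum is subgaussian with variance at most 1, so $\mathbb EZ\le4\sqrt{6n\ln(4n+1)}$. Since $Z$ is a convex 1-Lipschitz function of $\xi\in[0,1]^\Omega$, its variance is at most 1 by the convex Poincaré inequality [21]. Now take $D=G/\|G\|_*$. For $\delta\le1/2$ we find that, with high probability, all $G$ supported on $S$ satisfy

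$$\|G\|_*\le\|G\|_1\le20\sqrt{n\ln n}\;\|G\|_* . \tag{10}$$

For comparison, on the full set $\Omega$ the ratio of the two norms reaches $3^{n/2}$.

To remove the factor in (10), we treat the large components of a product vector separately. Fix $3^{-n}\le t\le1$. For $z\in\mathbb C$, let $\ell(z)$ be the nearest point of the disc of radius $t$ about 0, and let $h(z)=z-\ell(z)$. Then

$$|h(z)|=\max(|z|-t,0)\le|z|^2/(4t).$$

We apply $\ell$ and $h$ componentwise, and from now on take

$$\mathcal A=\{\operatorname{Re}\ell(x):x\text{ a complex product vector}\}.$$

The unit sphere of $\mathbb C^3$ has a net of mesh $t3^{-n}$ with at most $3^{18n}$ points. This gives at most $e^{20n^2}$ product vectors. Since $\ell$ is 1-Lipschitz, their images approximate every element of $\mathcal A$ within $3^{n/2}\cdot nt3^{-n}\le t$ in the $l_1$ norm.

Each $a\in\mathcal A$ has $|a_\alpha|\le t$ and $\|a\|_2\le1$. Hence

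$$\mathbb E\exp\Big(\frac1t\sum_\alpha\chi_\alpha\xi_\alpha a_\alpha\Big)=\prod_\alpha\Big(1+\delta\big(\cosh\tfrac{a_\alpha}t-1\big)\Big)\le e^{\delta/t^2}.$$

The expected maximum over the net is therefore at most $20n^2t+\delta/t$, and (9) gives

$$\mathbb EZ\le42n^2t+2\delta/t . \tag{11}$$

Let $S^{(k)}$ denote the set of strings within distance $k$ of $S$.

**Lemma 2.** *Fix integers $0\le r\le R$, and let $v$ and $V$ be the numbers of strings in balls of radii $r$ and $R$. Suppose that $V\delta\le1/2$ and $v(n^2t+\delta/t)\to0$. With high probability the following holds. For every $w\in[-1,1]^\Omega$ supported on $S^{(r)}$ there is a real tensor $T$, equal to $w$ on $S^{(R)}$, such that*

$$\Big|T(x)-\sum_\alpha w_\alpha h(x_\alpha)\Big|\le o(1) \tag{12}$$

*for all complex product vectors, uniformly in $w$ and $x$.*

*Proof.* Identify $\Omega$ with $\mathbb Z_3^n$. Then $S^{(r)}$ is a union of $v$ translates of $S$, each distributed as $S$. Let $Z_r$ be the sum of $Z$ over these translates, and define $Z_R$ likewise. Put $F=\Omega\setminus S^{(R)}$. Every $D\in\operatorname{conv}\mathcal A$ satisfies

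$$\|D_{S^{(r)}}\|_1\le v\delta\|D\|_1+Z_r,\qquad \|D_{S^{(R)}}\|_1\le\tfrac12\|D\|_1+Z_R .$$

The second inequality gives $\|D\|_1\le2\|D_F\|_1+2Z_R$. Inserting this in the first, we get

$$\langle w,D\rangle-2v\delta\|D_F\|_1\le Z',\qquad Z'=Z_r+2v\delta Z_R .$$

The left side is the minimum of $\langle w+u,D\rangle$ over all $u$ supported on $F$ with $|u_\alpha|\le2v\delta$. By the minimax theorem, one such $u$ gives $\langle w+u,D\rangle\le Z'$ for all $D\in\operatorname{conv}\mathcal A$. Set $T=w+u$.

Since $\ell$ commutes with multiplication by a phase, $|\langle T,\ell(x)\rangle|\le Z'$. Also $|\langle u,h(x)\rangle|\le v\delta/(2t)$. The left side of (12) is thus at most $Z'+v\delta/(2t)$. Finally, $\mathbb EZ'\le2v\,\mathbb EZ\to0$ by (11), and Markov's inequality applies. ∎

## 4. Separability and entanglement of sparse n-qubits systems related to clusters of HS parameters

We prove Theorem 1. Put $d=3^{L+2}$, so that $r=dL$.

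The probability that some ball of radius $\ln^2n$ contains $L+1$ strings of $S$ is at most

$$3^n\big[(2n+1)^{\ln^2n}\,3^{-\varepsilon n}\big]^{L+1}.$$

This tends to zero because $(L+1)\varepsilon>1$. Assume that no such ball exists. Then, for large n, each cluster has at most $L$ strings.

**Separating the strings into subcubes.** Start with the strings of $S$ as subcubes of dimension zero. As long as two subcubes have distance less than $d$, replace them by the smallest subcube containing both.

By induction, a subcube formed from $k$ strings has dimension at most $d(k-1)$. The first subcube formed from more than $L$ strings would be formed from at most $2L$. It would then lie in a ball of radius $2dL$, which is excluded. The process therefore ends with subcubes $Q_j$ that cover $S$, have dimension at most $r$, and have mutual distances at least $d$. The strings of $S$ in one $Q_j$ belong to one cluster.

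**Constructing the witness.** Given $G$, choose an optimal witness $T^{(j)}$ for $G_{Q_j}$, supported on $Q_j$. Its entries lie in $[-1,1]$. Apply Lemma 2 with

$$w=\sum_jT^{(j)},\qquad R=r+d,\qquad t=n^{-r-3}.$$

The hypotheses hold because $v\le(2n+1)^r$ and $\delta$ is exponentially small. The resulting $T$ agrees with $T^{(j)}$ on $Q_j$, and vanishes at distances $1,\dots,d-1$ from $Q_j$.

**Bounding the witness.** Fix a complex product vector $x$. Call $Q_j$ *active* if it contains a string $\alpha$ with $|x_\alpha|>t$. Let $\gamma$ be a string for which each $|x_{i,\gamma_i}|$ is maximal. Every other letter $a$ has $|x_{i,a}|^2\le1/2$, so $|x_\alpha|>t$ forces $\alpha$ to lie within distance $2\log_2(1/t)=O(\ln n)$ of $\gamma$. Each active subcube thus contains a string of $S$ within distance $\ln^2n$ of $\gamma$. Hence at most $L$ subcubes are active.

On the other subcubes $h(x_\alpha)=0$. On an active one, replacing $h(x_\alpha)$ by $x_\alpha$ changes the sum in (12) by at most $3^rt$. Therefore

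$$|T(x)|\le\sum_{j\ \rm active}|T^{(j)}(x)|+o(1). \tag{13}$$

Since $|T^{(j)}(x)|\le\|T^{(j)}\|_2\le3^{r/2}$, all complex product vectors satisfy $|T(x)|\le b=2L3^{r/2}$. For this $b$ the left side of (8) is $480L(e/360)^{d/2}<1$.

Now let $x$ be real. Two different subcubes fix different letters in at least $d$ positions, so $\varphi_{Q_j}(x)\varphi_{Q_k}(x)\le2^{-d}$. All but the largest of the numbers $\varphi_{Q_j}(x)$ are thus at most $2^{-d/2}$. By (7) and (13),

$$|T(x)|\le\max_j\varphi_{Q_j}(x)+L2^{-d/2}+o(1),\qquad L2^{-d/2}<0.001 .$$

If the maximum is below 0.99, then $|T(x)|<1$ for large n. Otherwise Lemma 1 gives $|T(x)|\le1$. So $\|T\|_\sigma\le1$, and

$$\|G\|_*\ge\langle G,T\rangle=\sum_j\|G_{Q_j}\|_*\ge\sum_C\|G_C\|_*\ge\|G\|_* .$$

This proves Theorem 1. ∎

**Evaluating the condition.** A cluster varies in at most $r(L-1)$ positions. Each term of (4) is therefore the nuclear norm of a tensor whose size does not depend on n. The clusters are found in $O(n|S|^2)$ steps, so (4) can be evaluated to any fixed relative accuracy in time polynomial in n and $|S|$.

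For $\varepsilon>1/3$ the clusters have at most two strings. Two strings at distance 1 form a multiple of a product vector, with norm $(G_\alpha^2+G_\beta^2)^{1/2}$. Two strings at larger distance satisfy $|x_\alpha|+|x_\beta|\le1$ by the Cauchy-Schwarz inequality, and give $|G_\alpha|+|G_\beta|$. We conclude that in this range $\rho_G$ is fully separable if and only if

$$\sum_{\{\alpha,\beta\}\subset S\ \text{at distance }1}\sqrt{G_\alpha^2+G_\beta^2}\;+\sum_{\text{other }\alpha\in S}|G_\alpha|\le1 . \tag{14}$$

The condition is homogeneous, so it also gives the exact resistance to white noise. The state $p\rho_G+(1-p)I/2^n$ is fully separable precisely when $p\sum_C\|G_C\|_*\le1$.

For odd n, none of this entanglement is seen by PT, as noted for three qubits in [3]. Up to a local unitary, transposing one qubit changes $G$ to $-G$. Transposing all the qubits preserves the spectrum, so $\rho_{-G}$ is a state whenever $\rho_G$ is. Entangled states nevertheless occur. Two strings at odd distance in different clusters anticommute, and giving each the parameter $1/\sqrt2$ yields a state for which the sum in (4) is $\sqrt2$.

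## 5. The largest sets of HS parameters for which the $l_1$ condition is necessary and sufficient

We now prove Theorem 2, where $\delta\le n^{-2-\varepsilon}$. Put

$$\kappa=2+\varepsilon/10,\qquad t=n^{-\kappa},\qquad c=1-0.99^{\,1-2/\kappa}\in(0,0.01).$$

Fix an integer $K\ge20/\varepsilon$ with $\sum_{J>K}J^{-\kappa/2}\le c/2$.

For a set $A$ of $J$ strings, let $s(A)$ be the number of positions at which $A$ is not constant. Let $J_{i,a}$ count the strings of $A$ with letter $a$ at position $i$, and define

$$Y(A)=\prod_{i=1}^n\frac{J!}{J_{i,1}!\,J_{i,2}!\,J_{i,3}!}.$$

Call $A$ *crowded* if one of the following holds:

- $2\le J\le K$ and $s(A)<\kappa(J-1)$;
- $K<J\le n^2$ and $Y(A)<J^{\kappa J}$.

Let $S'$ consist of the strings of $S$ that lie in no crowded subset of $S$.

**Few strings are removed.** Fix a string $\alpha$ and condition on $\alpha\in S$. For $J\le K$, there are $O(n^{\kappa(J-1)})$ crowded sets of size $J$ containing $\alpha$. Each lies in $S$ with probability $\delta^{J-1}$. Their expected total number is $O(n^{-0.9\varepsilon})$.

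For $K<J\le n^2$, put $\theta_0=\varepsilon/20$ and define $\theta\ge\theta_0$ by $J^{1+\theta}=\max(J^{1+\theta_0},n)$. We sum $Y^{-1-\theta}$ over all ordered $J$-tuples of strings beginning with $\alpha$, allowing repetitions. The sum factorizes over the positions.

At one position, the constant column contributes 1. A nonconstant type $(J_1,J_2,J_3)$ with multinomial coefficient $\nu$ is realized by at most $\nu$ columns, and so contributes at most $\nu^{-\theta}$. There are at most $3(k+1)$ types whose largest count is $J-k$, where $1\le k\le2J/3$. For these types,

$$\nu\ge\binom Jk\ge J\max\Big(1,\frac{(3/2)^{k-1}}k\Big).$$

Summing over $k$, the factor for one position is at most $1+c_1J^{-\theta}$, with $c_1$ depending only on $\varepsilon$. As $nJ^{-\theta}\le J$, the whole sum is at most $e^{c_1J}$.

Hence at most $e^{c_1J}J^{\kappa(1+\theta)J}$ tuples have $Y<J^{\kappa J}$. Dividing by $(J-1)!\ge(J/e)^J/J$, the number of crowded sets of size $J$ containing $\alpha$ is at most

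$$J\Big[e^{c_1+1}\,\frac{\max(J^{\kappa(1+\theta_0)},n^\kappa)}J\Big]^J\le J\,n^{(2+\varepsilon/2)J}$$

for large n. Here we used $J\le n^2$ and $2\kappa(1+\theta_0)-2\le2+0.41\varepsilon$. Multiplying by $\delta^{J-1}$ gives at most $n^{5-\varepsilon J/2}$, and the sum over $J>K$ is $O(n^{-5})$.

Thus $\mathbb E|S\setminus S'|=O(n^{-0.9\varepsilon})M$. By Markov's inequality, $|S\setminus S'|\le n^{-\varepsilon/2}M$ with high probability.

**The large components on $S'$.** Fix a complex product vector $x$. Order $S'$ as $\alpha^1,\alpha^2,\dots$ by decreasing $|x_\alpha|$, and put $\varphi=|x_{\alpha^1}|$. None of the sets $A_J=\{\alpha^1,\dots,\alpha^J\}$ is crowded. A multinomial probability is at most 1, so for $K<J\le n^2$,

$$|x_{\alpha^J}|^{2J}\le\prod_{i,a}|x_{i,a}|^{2J_{i,a}}\le1/Y(A_J)\le J^{-\kappa J}.$$

Hence $|x_{\alpha^J}|\le J^{-\kappa/2}$ in this range, and $h(x_{\alpha^J})=0$ for $J\ge n^2$.

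For the first $K$ strings we show that

$$\Sigma=\sum_{j\le K}|x_{\alpha^j}|^{2/\kappa}\le1 . \tag{15}$$

Discard zero terms, and consider the probability distribution $\mu_j=|x_{\alpha^j}|^{2/\kappa}/\Sigma$. Let $H$ be its entropy, and let $H_i$ be the entropy of the letter at position $i$. Gibbs' inequality at each position gives

$$\ln\Sigma=H+\frac1\kappa\sum_i\sum_j\mu_j\ln|x_{i,\alpha^j_i}|^2\le H-\frac1\kappa\sum_iH_i .$$

Let $g$ be the binary entropy function. Suppose that position $i$ is constant on $A_{j-1}$ but not on $A_j$. Then the letter $\alpha_i^j$ has probability between $\mu_j$ and $1-\mu_1\le1-\mu_j$, so $H_i\ge g(\mu_j)$.

For $j\ge2$ we have $\mu_j\le1/2$, so $g(\mu_j)$ is nonincreasing in $j$. Also $s(A_j)\ge\kappa(j-1)$. Summation by parts gives

$$\sum_iH_i\ge\kappa\sum_{j\ge2}g(\mu_j)\ge\kappa H .$$

The last step is subadditivity of entropy, because the indicators of $\alpha^2,\alpha^3,\dots$ determine the string. This proves (15). Combining the two estimates,

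$$\sum_{\alpha\in S'}|h(x_\alpha)|\le\varphi^{\,1-2/\kappa}+c/2 . \tag{16}$$

**The witness.** Apply Lemma 2 with $r=0$, $R=2$ and $w=\operatorname{sign}G_{S'}$. Here $v=1$ and $V=2n^2+1$, and both $V\delta$ and $n^2t+\delta/t$ tend to zero. By (12) and (16),

$$|T(x)|\le\varphi^{\,1-2/\kappa}+c/2+o(1).$$

For large n this is below 1.1 for all complex product vectors, and below 1 when $\varphi<0.99$.

No pair in $S'$ is crowded, so its strings have mutual distances at least 3. Thus $T$ vanishes at distances 1 and 2 from each of them. Condition (8) holds for $d=3$ and $b=1.1$, its left side being about 0.9. Lemma 1 with $Q=\{\alpha^1\}$ then covers the real vectors with $\varphi\ge0.99$.

We obtain $\|T\|_\sigma\le1$ and $\|G\|_*\ge\langle G,T\rangle=\|G_{S'}\|_1$. This proves Theorem 2. ∎

The set $S'$ is exact, and $|S'|=(1-o(1))M$ when $M\to\infty$. Using Theorem 2 with a smaller $\varepsilon$ gives the lower bound of Theorem 3.

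**The upper bound of Theorem 3.** Let $S$ now be any exact set, and put $\delta=|S|/3^n$. It contains no two strings at distance 1, since unit parameters on such a pair have norm $\sqrt2<2$.

For $\gamma\in\Omega$, let $k(\gamma)$ count the strings of $S$ at distance 1 from $\gamma$. Its mean is $2n\delta$. Any two of these strings are at distance 2, and every pair at distance 2 has exactly two common neighbours. By convexity, the number of ordered pairs of $S$ at distance 2 is

$$\tfrac12\sum_\gamma k(\gamma)\big(k(\gamma)-1\big)\ge|S|\,n\,(2n\delta-1).$$

Suppose that $\delta\ge3/(2n)$. Then some $\alpha\in S$ has at least $2n$ strings of $S$ at distance 2. Regard each of them as an edge joining its two changed letters, in a graph on the $2n$ vertices $(i,a)$ with $a\ne\alpha_i$. This graph has at least as many edges as vertices, so it contains a cycle.

Choose $G=\pm1$ on $S$, with $G_\alpha=1$ and $\prod_\beta(-G_\beta)=-1$ over the edges $\beta$ of the cycle. Exactness gives a tensor $T$ with $\|T\|_\sigma\le1$ and $T=G$ on $S$. For real $\tau_i\perp e_{\alpha_i}$ we have

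$$T\Big(\bigotimes_i(e_{\alpha_i}+\tau_i)\Big)\le\prod_i(1+|\tau_i|^2)^{1/2}.$$

Expand this at $\tau=0$. The linear terms must vanish, and the quadratic terms give $I-B\succeq0$. Here $B$ is the symmetric $2n\times2n$ matrix, with zero diagonal, formed from the entries of $T$ at distance 2 from $\alpha$.

So $I-B$ is a Gram matrix of unit vectors. The two vectors on an edge $\beta$ have inner product $-G_\beta=\pm1$, and are therefore equal or opposite. Going around the cycle gives $\prod_\beta(-G_\beta)=1$, a contradiction. Hence $|S|<3^{n+1}/(2n)$. ∎

The 3-qubits GHZ strings $111,122,212,221$ treated in [3] illustrate this obstruction: the last three form a triangle around the first. The GHZ signs $(+,-,-,-)$ are consistent around the triangle. The signs $(+,+,+,+)$ are not. Indeed, that tensor equals $\frac12[(e_1+e_2)^{\otimes3}+(e_1-e_2)^{\otimes3}]$, whose nuclear norm is at most $2\sqrt2<4$.

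## 6. Conclusion

For almost every set of up to $3^{(1-\varepsilon)n}$ HS parameters, full separability of MDS states is decided exactly by the cluster condition (4). For $\varepsilon>1/3$ this condition takes the closed form (14). For random sets of up to $3^n/n^{2+\varepsilon}$ parameters, the original $l_1$ condition becomes exact once a vanishing fraction of the strings is removed. For random sets of density up to $1/2$, it is correct within a factor $20\sqrt{n\ln n}$.

The size of the largest exact set is determined within a factor $n^{1+o(1)}$. The results are asymptotic in n, and the large exact sets are obtained by random choice. An explicit construction, and the true power of n between 1 and 2 in Theorem 3, are left open.
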